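\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{The dimensions of contractible vertex-homogeneous complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Vertex-homogeneous complexes; Evasiveness; Fixed points}
\subjclass[2020]{05E18, 05E45, 20B15, 55M35}

\begin{abstract}
We show that a finite acyclic simplicial complex of dimension at most four with a vertex-transitive automorphism group is a simplex. This settles the dimension left open by the work of Lutz, and it proves the Evasiveness Conjecture in dimension four.

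We also construct a contractible vertex-homogeneous complex of dimension five on $30$ vertices. The smallest contractible example known before had dimension $11$ and $60$ vertices. We conclude that acyclic, and also contractible, vertex-homogeneous complexes other than simplices exist in dimension $d$ if and only if $d\geq 5$.
\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial complex is \emph{vertex-homogeneous} if its automorphism group is transitive on its vertices. Such complexes entered the study of decision trees through the work of J.~Kahn, M.~Saks and D.~Sturtevant \cite{KSS}. A Boolean function is \emph{evasive} if every decision tree computing it reads all the variables on some input. The Evasiveness Conjecture, which goes back to R.~Rivest and J.~Vuillemin \cite{RV}, asserts that every non-constant monotone function invariant under a transitive group is evasive. The inputs on which a monotone function vanishes form a simplicial complex, and it is shown in \cite{KSS} that
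\begin{equation}\label{eq:chain}
\text{non-evasive}\ \Rightarrow\ \text{collapsible}\ \Rightarrow\ \text{contractible}\ \Rightarrow\ \text{acyclic}.
\end{equation}
Here and below, acyclic means acyclic over $\ZZ$. This leads to the question of when an acyclic or contractible vertex-homogeneous complex must be a simplex.

It must be a simplex if the number of vertices is a prime power, but R.~Oliver found an acyclic example of dimension $11$ which is not (see \cite{KSS,Lutz2}). F.~Lutz then studied the question dimension by dimension. He proved that there are no acyclic examples in dimensions $2$ and $3$ \cite{Lutz1}, and he constructed one in dimension $5$ \cite{Lutz2}. That example is not simply connected. Its join with itself is contractible, has dimension $11$ and $60$ vertices, and is to our knowledge the smallest contractible example in the literature (see also \cite{BL}). So the least dimension was known to be $4$ or $5$ in the acyclic case, and to lie between $4$ and $11$ in the contractible case.

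\smallskip

In this article we close both gaps.

\begin{theorem}\label{thm:main}
For an integer $d\geq 0$, the following are equivalent:
\begin{enumerate}
\item there is an acyclic vertex-homogeneous complex of dimension $d$ which is not a simplex;
\item there is a contractible vertex-homogeneous complex of dimension $d$ which is not a simplex;
\item $d\geq 5$.
\end{enumerate}
Moreover, for $d=5$ the complex in (2) can be chosen with $30$ vertices and with a vertex-transitive action of $\Alt_5$.
\end{theorem}

By \eqref{eq:chain}, we obtain the Evasiveness Conjecture in dimension at most four.

\begin{corollary}\label{coro:evasive}
Let $f$ be a non-constant monotone increasing Boolean function invariant under a transitive group of permutations of its variables. If $f$ takes the value $1$ on every input with at least six ones, then $f$ is evasive.
\end{corollary}

Theorem \ref{thm:main} also shows that contractibility alone cannot prove the conjecture in any higher dimension, or for $30$ variables. We do not decide whether our examples are collapsible or non-evasive.

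\bigskip

For the lower bound, we use the fixed point theorems of Smith and Oliver, as in \cite{KSS,Lutz1}, to reduce to a simple group of degree dividing $60$. The list of these groups is the only point where the classification of the finite simple groups enters.

For the construction, we start with a complex homotopy equivalent to the complete graph on five vertices and attach two families of cones. The first family kills the fundamental group and creates second homology of rank $30$. The attaching classes of the second family form a basis of this homology. The model is the join of a finite set with the acyclic $2$-complex of E.~Floyd and R.~Richardson \cite{FR}, which also underlies the examples in \cite{Lutz2}. The point is to realise its cells on a single orbit of vertices, with no face of size greater than six.

Section \ref{sec:prelim} contains the topological preliminaries. The lower bound is proved in Section \ref{sec:lower}, and the five-dimensional complex is constructed in Section \ref{sec:five}. In Section \ref{sec:higher} we treat the higher dimensions and prove the results stated above.

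\section{Preliminaries on simplicial complexes}\label{sec:prelim}

All complexes and groups are finite, and homology has integer coefficients unless otherwise stated. We write $v*L$ for the cone over $L$ with apex $v$.

We use two standard facts. First, a simplicial map is a homotopy equivalence if the preimage of every closed simplex is contractible (Quillen's fibre theorem \cite[Proposition 1.6]{Qui}). Second, a simplicial self-map $\rho$ of a complex is homotopic to the identity if $\sigma\cup\rho(\sigma)$ is a face for every face $\sigma$.

The next lemma describes the effect of attaching a family of cones. Compare \cite[Theorem 2.1]{Pit}, where the same sequence is used for cones attached to a building.

\begin{lemma}\label{lm:cones}
Let $K=L\cup C_1\cup\dots\cup C_s$, where $L$ is connected, each $C_i$ is contractible, each $D_i=C_i\cap L$ is non-empty and connected, and $C_i\cap C_j\subseteq L$ for $i\neq j$. Then there is a long exact sequence
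\[
\cdots\to\bigoplus_i\widetilde H_m(D_i)\to\widetilde H_m(L)\to\widetilde H_m(K)\to\bigoplus_i\widetilde H_{m-1}(D_i)\to\cdots .
\]
Moreover, $\pi_1(K)$ is the quotient of $\pi_1(L)$ by the normal closure of the images of the groups $\pi_1(D_i)$.
\end{lemma}

\begin{proof}
We have $H_m(K,L)\cong\bigoplus_iH_m(C_i,D_i)\cong\bigoplus_i\widetilde H_{m-1}(D_i)$, so this is the sequence of the pair $(K,L)$. For the last claim, attach the $C_i$ one at a time and apply van Kampen's theorem.
\end{proof}

Let a group $H$ act on a complex $\Delta$. Denote by $\Delta^H$ the complex whose vertices are the $H$-orbits that are faces of $\Delta$, where a set of orbits is a face if its union is a face of $\Delta$. Its geometric realisation is homeomorphic to the fixed point set of $H$ (see \cite{KSS}).

Let $\G$ be the class of groups $H$ with a normal series $P\trianglelefteq C\trianglelefteq H$ such that $P$ and $H/C$ have prime power order and $C/P$ is cyclic. It contains the cyclic and dihedral groups, $\Alt_4$, $\Sym_4$ and $3^2{:}4$.

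\begin{theorem}[Smith \cite{Smith}, Oliver \cite{Oliver}]\label{thm:fixed}
Let $H$ act on an acyclic complex $\Delta$.
\begin{enumerate}
\item If $H$ is a $p$-group, then $\Delta^H$ is $\FF_p$-acyclic. In particular, it is non-empty and connected.
\item If $H\in\G$, then $\Delta^H$ is non-empty.
\end{enumerate}
\end{theorem}

\section{Complexes of dimension at most four}\label{sec:lower}

In this section we prove the following.

\begin{theorem}\label{thm:lower}
An acyclic vertex-homogeneous complex of dimension at most four is a simplex.
\end{theorem}

Suppose that $\Delta$ is a counterexample, with vertex set $V$ of size $n$. So every face has at most five vertices, and $V$ is not a face. Among the transitive groups of automorphisms of $\Delta$, let $G$ be minimal under inclusion. Note that $G$ stabilises no non-empty face. By Theorem \ref{thm:fixed}, every subgroup of $G$ in $\G$ has an orbit of size at most five.

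Recall that in a transitive action of degree $m$, the size of every orbit of a Sylow $p$-subgroup is divisible by the $p$-part of $m$. Hence the $p$-part of $n$ is at most five for every prime $p$, that is,
\[ n \text{ divides } 60. \]
Also $n$ is not a prime power, since otherwise a Sylow subgroup would be transitive and would stabilise a non-empty face.

\begin{lemma}\label{lm:unique}
Let $P\leq G$ be a $p$-subgroup all of whose orbits have size at least three. Then $P$ stabilises exactly one non-empty face $\sigma$, and $\sigma$ is a single $P$-orbit. Moreover, $\sigma$ is stabilised by $N_G(P)$ and by every subgroup of $G$ in $\G$ that contains $P$.
\end{lemma}

\begin{proof}
The union of two orbits has at least six vertices, so $\Delta^P$ is discrete. By Theorem \ref{thm:fixed}(1) it is a single point. The claim on $N_G(P)$ follows from uniqueness. A subgroup in $\G$ that contains $P$ stabilises some non-empty face, and this face must be $\sigma$.
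\end{proof}

\begin{proposition}\label{prop:simple}
The group $G$ is non-abelian simple.
\end{proposition}

\begin{proof}
Let $1\neq N\trianglelefteq G$. The orbits of $N$ have a common size $m>1$.

Suppose that $m=2$. Then $N$ is a $2$-group, and $\Delta^N$ is an $\FF_2$-acyclic complex of dimension at most one, so it is a tree. Some $N$-orbit is a face, hence all of them are, and $G$ is transitive on the vertices of this tree. A vertex-transitive finite tree is a point or an edge. Thus $V$ is a face, a contradiction.

Therefore $m\geq3$, and the $p$-part of $m$ is at least three for some prime $p$. Let $P$ be a Sylow $p$-subgroup of $N$, and let $\sigma$ be the face given by Lemma \ref{lm:unique}. Then $N_G(P)$ stabilises the $N$-orbit containing $\sigma$. Since $G=N\,N_G(P)$ by the Frattini argument, $N$ is transitive. By minimality, $N=G$.

So $G$ is simple. It is not abelian because $n$ is not a prime.
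\end{proof}

\begin{lemma}\label{lm:A5}
The group $G$ is not isomorphic to $\Alt_5$.
\end{lemma}

\begin{proof}
Suppose that $G=\Alt_5$. If $3\mid n$, then Lemma \ref{lm:unique} applies to $P=\langle(1\,2\,3)\rangle$. The face $\sigma$ is stabilised by $\Alt_4$ and by $N_G(P)\cong\Sym_3$. These two subgroups generate $G$, a contradiction. Hence $n=10$ or $n=20$.

If $n=20$, the vertex stabilisers have order three. Then a dihedral subgroup of order ten has only orbits of size ten, which is impossible.

If $n=10$, we identify $V$ with the set of edges of the complete graph on $\{1,\dots,5\}$. The orbits of $\Alt_4$ are the star $\{15,25,35,45\}$ and its complement, which has size six. So the star is a face. The orbits of a subgroup of order five are two pentagons, so one of them is a face. Consequently some pair of disjoint edges is a face, and then all such pairs are, since $G$ permutes them transitively.

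Now let $E$ be the Klein four-subgroup of $\Alt_4$. Its orbits are the star and the three pairs $\{12,34\}$, $\{13,24\}$, $\{14,23\}$. All four are vertices of $\Delta^E$. The star is an isolated vertex, because its union with another orbit has size six. So $\Delta^E$ is disconnected, contrary to Theorem \ref{thm:fixed}(1).
\end{proof}

\begin{lemma}\label{lm:A6}
The group $G$ is not isomorphic to $\Alt_6$.
\end{lemma}

\begin{proof}
Suppose that $G=\Alt_6$. If $4\mid n$, then Lemma \ref{lm:unique} applies to a Sylow $2$-subgroup. The stabilisers of the pair $\{5,6\}$ and of the partition $12|34|56$ are isomorphic to $\Sym_4$, contain a common Sylow $2$-subgroup, and generate $G$. This is a contradiction.

If $3\mid n$, let $H\cong3^2{:}4$ be the normaliser of a Sylow $3$-subgroup. Every $H$-orbit has size divisible by three. As the group of order four acts irreducibly on $3^2$, there is no subgroup of index three in $H$. So every $H$-orbit has size at least six, which is impossible.

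It remains to consider $n=10$. Then $V$ is the set of partitions of $\{1,\dots,6\}$ into two triples. The subgroup $\Alt_5$ is transitive on this set, contrary to the minimality of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $M$ be a maximal subgroup of $G$ containing a vertex stabiliser $G_v$, and put $\Omega=G/M$. By Proposition \ref{prop:simple}, $G$ is a simple primitive group on $\Omega$, and $m=|\Omega|$ divides $60$. By the tables of primitive groups \cite{DM} and Lemmas \ref{lm:A5} and \ref{lm:A6}, one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $G=\PSL_2(q)$ acts on the projective line, with $q\in\{11,19,29,59\}$;
\item $G$, $m$ and $M$ appear in Table \ref{tab:groups}.
\end{enumerate}

\begin{table}[ht]
\def\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $m$ & $M$ & Proper subgroup transitive on $\Omega$\\
\hline
$\Alt_m$ & $10,12,15,20,30,60$ & $\Alt_{m-1}$ & stabiliser of a uniform partition\\
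$M_{11}$ & $12$ & $\PSL_2(11)$ & $M_{10}$\\
$M_{12}$ & $12$ & $M_{11}$ & $\PSL_2(11)$\\
$\Alt_7$ & $15$ & $\PSL_3(2)$ & $\Alt_6$\\
$\Alt_8$ & $15$ & $2^3{:}\PSL_3(2)$ & $\Alt_7$\\
\hline
\end{tabular}
\smallskip
\caption{The remaining simple primitive groups of degree dividing $60$.}
\label{tab:groups}
\end{table}

In case (a), $G$ has a cyclic subgroup of order $(q+1)/2\geq6$ which is semiregular on $\Omega$, and hence on $V$. This subgroup has no orbit of size at most five, a contradiction.

In case (b), we have $|M:G_v|=n/m\leq6$. The group $M$ is perfect and has no quotient isomorphic to $\Alt_5$ or $\Alt_6$, so it has no proper subgroup of index at most six. Thus $V=\Omega$, and the last column of Table \ref{tab:groups} contradicts the minimality of $G$.
\end{proof}

\section{A contractible complex of dimension five}\label{sec:five}

From now on, $G=\Alt_5$ acts on $I=\{1,\dots,5\}$, and $K$ is the complete graph on $I$. A \emph{pentagon} is a cycle of length five in $K$. Let $X$ be the $G$-orbit of the pentagon $a$, where
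\[ a=(5,3,1,2,4),\qquad b=(5,1,3,4,2). \]
The element $(1\,3)(2\,4)$ interchanges $a$ and $b$, and $t=(1\,2)(3\,4)$ fixes both.

The stabiliser of a pentagon is dihedral of order ten. So $|X|=6$, and $X$ is isomorphic to the $G$-set of Sylow $5$-subgroups. In particular, $G$ is $2$-transitive on $X$ and the stabiliser of the ordered pair $(a,b)$ is $\langle t\rangle$. By counting, every involution fixes exactly two members of $X$, and every edge of $K$ lies in exactly three of them.

Let $Z=H_1(K)\cong\ZZ^6$. Fix an orientation of each $x\in X$, and write $[x]\in Z$ for its class. The following lemma expresses the acyclicity of the Floyd--Richardson complex.

\begin{lemma}\label{lm:basis}
The classes $[x]$, for $x\in X$, form a basis of $Z$.
\end{lemma}

\begin{proof}
Deleting the edges at the vertex $5$ identifies $Z$ with the free abelian group on the oriented edges $e_{ij}$, for $1\leq i<j\leq4$. Up to sign, the six classes become
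\begin{align*}
p_1&=e_{12}+e_{23}+e_{34}, & p_2&=-e_{12}+e_{14}-e_{34}, & p_3&=e_{13}+e_{34}-e_{24},\\
p_4&=e_{14}-e_{24}+e_{23}, & p_5&=-e_{13}+e_{12}+e_{24}, & p_6&=e_{23}-e_{13}+e_{14}.
\end{align*}
Their span contains $e_{24}=p_1+p_2-p_4$ and $e_{13}=p_1+p_2-p_6$. Using $p_3$, $p_5$, $p_1$ and $p_2$ in turn, it also contains $e_{34}$, $e_{12}$, $e_{23}$ and $e_{14}$.
\end{proof}

The vertex set of our complex is
\[ V=I\times X. \]
It has $30$ elements. The group $G$ is transitive on $V$, since the stabiliser of a pentagon is transitive on $I$. We call the sets $\{i\}\times X$ \emph{columns} and the sets $I\times\{x\}$ \emph{rows}.

For an edge $e$ of $K$, let $X_e\subseteq X$ consist of the three pentagons containing $e$. We define a retraction $\rho_e\colon X\to X_e$ as follows. If $y\notin X_e$, take the reflection of $y$ that interchanges the ends of $e$, and let $\rho_e(y)$ be the other member of $X$ fixed by this reflection. For instance,
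\begin{equation}\label{eq:rho}
\rho_{\{1,2\}}(b)=a.
\end{equation}
The pentagon $a$ contains $\{1,2\}$, and $G$ is transitive on the pairs $(e,y)$ with $y\notin X_e$. So $\rho_e$ does take values in $X_e$. The family $(\rho_e)_e$ is $G$-equivariant. We let $\rho_e$ act on $e\times X$ through the second coordinate.

\begin{definition}\label{def:complex}
We define complexes $\Delta_0\subseteq\Delta_1\subseteq\Delta$ on $V$.
\begin{enumerate}
\item The faces of $\Delta_0$ are the sets $\sigma$ such that, for some edge $e$ of $K$,
\[ \sigma\subseteq e\times X\quad\text{and}\quad|\sigma\cup\rho_e(\sigma)|\leq6. \]
\item The complex $\Delta_1$ is the union of $\Delta_0$ and the six full simplices on the rows.
\item Let $L$ be the complex with facets
\begin{gather*}
\{1,2,3,4\}\times\{a\},\qquad\{3,4,5\}\times\{a\},\\
\{3,1\}\times\{a,b\},\qquad\{1,2\}\times\{a,b\},\qquad\{2,4\}\times\{a,b\}.
\end{gather*}
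Put $v=(5,b)$ and $C_{a,b}=v*L$. This cone is $t$-invariant, so $C_{ga,gb}=g\,C_{a,b}$ is well defined for $g\in G$. The complex $\Delta$ is the union of $\Delta_1$ and the $30$ cones $C_{x,y}$, for distinct $x,y\in X$.
\end{enumerate}
\end{definition}

All three complexes are $G$-invariant. The columns are faces of $\Delta_0$, and no face of $\Delta$ has more than six vertices. So $\Delta$ is vertex-homogeneous of dimension five, and it is not a simplex. Note also that a set of at most three vertices lying in two columns is always a face of $\Delta_0$.

\begin{lemma}\label{lm:zero}
The projection $V\to I$ induces a homotopy equivalence $\Delta_0\to K$.
\end{lemma}

\begin{proof}
The preimage of a vertex is a simplex. The preimage of a closed edge $e$ consists of the sets $\sigma\subseteq e\times X$ with $|\sigma\cup\rho_e(\sigma)|\leq6$. As $\rho_e$ is idempotent, $\sigma\cup\rho_e(\sigma)$ is again such a set. So $\rho_e$ is homotopic to the identity on this preimage. Its image lies in the face $e\times X_e$, hence the preimage is contractible. Now apply Quillen's fibre theorem.
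\end{proof}

For a simplicial $2$-cycle $\gamma$ of $\Delta_1$ and $x\in X$, let $\gamma_x$ be the part of $\gamma$ supported on the triangles of the row $I\times\{x\}$. We regard $\partial\gamma_x$ as an element of $Z$. Let $J$ be the kernel of the augmentation $\ZZ[X]\to\ZZ$.

\begin{lemma}\label{lm:one}
The complex $\Delta_1$ is simply connected, and its reduced homology is concentrated in degree two. Moreover, $\gamma\mapsto\sum_{x}\partial\gamma_x\otimes x$ induces an isomorphism
\[ H_2(\Delta_1)\cong Z\otimes J. \]
\end{lemma}

\begin{proof}
The rows are pairwise disjoint. The simplex on a row meets $\Delta_0$ in its $1$-skeleton, which projects isomorphically onto $K$. By Lemma \ref{lm:zero}, the inclusion of this $1$-skeleton in $\Delta_0$ is a homotopy equivalence. So Lemma \ref{lm:cones} shows that $\Delta_1$ is simply connected, that it has no homology above degree two, and that
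\[ H_2(\Delta_1)\cong\Ker\big(Z\otimes\ZZ[X]\to Z\big)=Z\otimes J. \]
The isomorphism is the connecting map, which is given by the stated formula.
\end{proof}

\begin{lemma}\label{lm:attach}
Let $x,y\in X$ be distinct.
\begin{enumerate}
\item A face of $C_{x,y}$ meeting at most two columns lies in $\Delta_0$.
\item The intersection $C_{x,y}\cap\Delta_1$ is homotopy equivalent to a $2$-sphere, and its fundamental class in $H_2(\Delta_1)$ is $\pm[x]\otimes(y-x)$.
\item The intersection of $C_{x,y}$ with any of the other $29$ cones lies in $\Delta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $2$-transitivity, we may assume that $(x,y)=(a,b)$.

(1) The only faces of $C_{a,b}$ that meet at most two columns and have more than three vertices are the sets $e\times\{a,b\}$, with $e=\{3,1\}$, $\{1,2\}$ or $\{2,4\}$. The first and last of these edges lie in both $a$ and $b$, and for the middle one we have \eqref{eq:rho}. In each case the set is mapped into itself by $\rho_e$, so it is a face of $\Delta_0$.

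(2) By (1), we have $L\subseteq\Delta_1$. Therefore $C_{a,b}\cap\Delta_1=L\cup(v*L')$, where $L'$ consists of the faces $\sigma$ of $L$ such that $\sigma\cup\{v\}$ lies in the row of $b$ or meets at most two columns. Thus $L'$ is a graph on the nine vertices of $L$. It is the union of the cycle
\[ \lambda=\big((5,a),(3,a),(3,b),(1,b),(2,b),(4,b),(4,a)\big) \]
and the two pendant edges $\{1\}\times\{a,b\}$ and $\{2\}\times\{a,b\}$.

The complex $L$ is contractible. Indeed, the self-map $\rho$ that sends $(i,a)$ and $(i,b)$ to $(i,a)$ has the property that $\sigma\cup\rho(\sigma)$ is always a face, and its image is the union of two simplices meeting in an edge. Hence $L\cup(v*L')$ is homotopy equivalent to the suspension of $L'$, that is, to a $2$-sphere. Its fundamental cycle is $\gamma=v*\lambda-\beta$, where $\beta$ is a $2$-chain of $L$ with $\partial\beta=\lambda$.

No triangle of $L$ lies in the row of $b$. So $\gamma_b$ is the cone with apex $(5,b)$ over the path $3,1,2,4$ in that row. Its boundary is the pentagon $(5,3,1,2,4)$, that is, $\partial\gamma_b=\pm[a]$. Also $\gamma_z=0$ for $z\neq a,b$. Since the class of $\gamma$ lies in $Z\otimes J$, it equals $\pm[a]\otimes(b-a)$.

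(3) Let $\sigma$ be a face of $C_{a,b}$ outside $\Delta_1$. Then $\sigma$ contains $(5,b)$, and it meets both the row of $a$ and the row of $b$. So the only other cone that could contain $\sigma$ is $C_{b,a}$, and in that case $\sigma$ would also contain the apex $(5,a)$. A face containing both apexes lies in the columns $3,4,5$ if it belongs to $C_{a,b}$. Applying $(1\,3)(2\,4)$, it lies in the columns $1,2,5$ if it belongs to $C_{b,a}$. Hence $\sigma$ would lie in a single column, a contradiction.
\end{proof}

\begin{theorem}\label{thm:five}
The complex $\Delta$ is contractible.
\end{theorem}

\begin{proof}
For each $x\in X$, the five elements $y-x$ with $y\neq x$ form a basis of $J$. By Lemma \ref{lm:basis}, the $30$ elements $[x]\otimes(y-x)$ therefore form a basis of $Z\otimes J$. So, by Lemmas \ref{lm:one} and \ref{lm:attach}, the map
\[ \bigoplus_{x\neq y}\widetilde H_m(C_{x,y}\cap\Delta_1)\longrightarrow\widetilde H_m(\Delta_1) \]
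is an isomorphism for all $m$. Lemma \ref{lm:cones} now shows that $\Delta$ is acyclic and simply connected. By the theorems of Hurewicz and Whitehead, it is contractible.
\end{proof}

\section{Higher dimensions and main results}\label{sec:higher}

\begin{proposition}\label{prop:higher}
Let $r\geq1$ and $6r\leq m\leq12r$. Then there is a contractible vertex-homogeneous complex of dimension $m-1$ on $30r$ vertices.
\end{proposition}

\begin{proof}
Put $R=\{1,\dots,r\}$. The group $G\times\Sym_r$ is transitive on $V\times R$. For a complex $\Gamma$ on $V$, let $\Gamma[r]$ consist of the subsets of $V\times R$ whose projection to $V$ is a face of $\Gamma$. By Quillen's fibre theorem, $\Gamma[r]\to\Gamma$ is a homotopy equivalence. In particular, $\Delta[r]$ is contractible, and its faces have at most $6r$ vertices.

Let $\rho_e$ act on $e\times X\times R$ through the middle coordinate. Let $\Sigma$ be the complex of all sets $\sigma$ such that, for some edge $e$ of $K$,
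\[ \sigma\subseteq e\times X\times R\quad\text{and}\quad|\sigma\cup\rho_e(\sigma)|\leq m. \]
Since $m\geq6r$, we have $\Delta_0[r]\subseteq\Sigma$, and the proof of Lemma \ref{lm:zero} shows that $\Sigma\to K$ is a homotopy equivalence. Hence so is the inclusion $\Delta_0[r]\subseteq\Sigma$. By Lemma \ref{lm:attach}(1), every face of $\Delta$ meeting at most two columns lies in $\Delta_0$, so $\Delta[r]\cap\Sigma=\Delta_0[r]$. It follows that $\Delta[r]\cup\Sigma$ deformation retracts onto $\Delta[r]$, and is therefore contractible.

This union is invariant under $G\times\Sym_r$, and its faces have at most $m$ vertices. Finally, $e\times X_e\times R$ has $6r$ elements and $e\times X\times R$ has $12r$. Any set of size $m$ between the two is mapped into itself by $\rho_e$, so it is a face. Thus the dimension is $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{thm:lower}. If $d\geq5$, apply Proposition \ref{prop:higher} with $m=d+1$ and $r=\lfloor m/6\rfloor$. The resulting complex is not a simplex, since $m<30r$. The Moreover part is Theorem \ref{thm:five}.
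\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:evasive}]
The supports of the inputs on which $f$ vanishes form a simplicial complex of dimension at most four. If its only face is the empty set, then $f$ is the disjunction of all the variables, which is evasive. Otherwise every variable is a vertex, and the complex is vertex-homogeneous. It is not a simplex because $f$ is non-constant. By Theorem \ref{thm:lower} it is not acyclic, so $f$ is evasive by \eqref{eq:chain}.
\end{proof}

\end{document}
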